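\documentclass[final]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}

\title[Sharp conditions for multiscale gradient systems]{Sharp conditions for the weak convergence of multiscale gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\paragraph{\textbf{Abstract}}
Let $\Phi$ and $\Psi$ be closed convex functions on a Hilbert space, and let $\beta(t)\to+\infty$. Attouch and Czarnecki proved that the trajectories of
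$$\dot x(t)+\partial\Phi(x(t))+\beta(t)\partial\Psi(x(t))\ni0$$
converge weakly to a minimizer of $\Phi$ over $C=\argmin\Psi$ under two assumptions: an integrability condition involving the conjugate of $\Psi$, and the growth condition $0\le\dot\beta\le k\beta$. They asked whether the second one is needed. We answer this question. If $\Phi$ and $C$ satisfy the Attouch--Brezis qualification condition, weak convergence holds with no growth, monotonicity or smoothness assumption on $\beta$. If $\partial\Phi+N_C$ is only maximal monotone, convergence can fail, and for nondecreasing $\beta$ the necessary and sufficient condition for convergence with all data is
$$\limsup_{t\to+\infty}\ \beta(t)\Big/\int_0^t\beta(s)\,ds<+\infty .$$
For the rescaled system $\dot x+\varepsilon(t)\partial\Phi(x)+\partial\Psi(x)\ni0$ this reads $\liminf t\,\varepsilon(t)>0$. We also show that the integrability condition cannot be weakened on any class of penalties with prescribed growth, even in the plane.

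\section{Introduction}

Throughout, $\cH$ is a real Hilbert space and $\Gamma_0(\cH)$ is the set of proper lower semicontinuous convex functions on $\cH$. For a closed convex set $C$, we write $\delta_C$, $\sigma_C$, $d_C$ and $N_C$ for its indicator function, support function, distance function and normal cone, and $R(N_C)$ for the range of $N_C$. The Fenchel conjugate of $f$ is $f^*$.

\subsection{Problem statement}
Our standing assumptions are the following.
\begin{itemize}
\item $\Psi\in\Gamma_0(\cH)$ is nonnegative and $C=\Psi^{-1}(0)$ is nonempty.
\item $\Phi\in\Gamma_0(\cH)$ attains a finite minimum over $C$ on a nonempty set $S$. We add a constant to $\Phi$ so that $\min_C\Phi=0$.
\item $\beta:\R_+\to(0,+\infty)$ is locally integrable and $\beta(t)\to+\infty$. We set $B(t)=\int_0^t\beta(s)\,ds$.
\end{itemize}
Attouch and Czarnecki \cite{AC} introduced the system
$$(MAG)\qquad \dot x(t)+\partial\Phi(x(t))+\beta(t)\partial\Psi(x(t))\ni0 .$$
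Their main result \cite[Theorem 3.1]{AC} extends Bruck's theorem \cite{Bruck}. It states that $x(t)$ converges weakly to a point of $S$ under the assumptions
\begin{itemize}
\item[$(\mathcal H_1)$] $\displaystyle\int_0^{+\infty}\beta(t)\Big[\Psi^*\Big(\frac p{\beta(t)}\Big)-\sigma_C\Big(\frac p{\beta(t)}\Big)\Big]dt<+\infty$ for every $p\in R(N_C)$;
\item[$(\mathcal H_2)$] $\beta$ is of class $C^1$ and $0\le\dot\beta(t)\le k\beta(t)$ for large $t$.
\end{itemize}
The proof also uses a multiplier rule, which we list as an assumption:
\begin{itemize}
\item[$(\mathcal M)$] there are $z_0\in S$ and $p\in N_C(z_0)$ with $-p\in\partial\Phi(z_0)$.
\end{itemize}
In \cite[Section 5]{AC} they ask whether the theorem survives without the bound $\dot\beta\le k\beta$, and they show that weak convergence does when the data are inf-compact and $S$ is bounded.

The answer in general depends on how $(\mathcal M)$ is obtained. The two usual qualification conditions are
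\begin{itemize}
\item[$(\mathcal{AB})$] $\bigcup_{\lambda>0}\lambda(\dom\Phi-C)$ is a closed linear subspace;
\item[$(\mathcal H_0)$] $\partial\Phi+N_C$ is maximal monotone, that is, equal to $\partial(\Phi+\delta_C)$.
\end{itemize}
Condition $(\mathcal{AB})$ holds, for instance, if $\Phi$ is finite and continuous at some point of $C$. It implies $(\mathcal H_0)$ by the Attouch--Brezis theorem \cite{AB}, and $(\mathcal H_0)$ implies $(\mathcal M)$. We prove three things.
\begin{itemize}
\item Under $(\mathcal{AB})$ and $(\mathcal H_1)$, every trajectory converges weakly, with no further assumption on $\beta$ (Corollary \ref{cor:AB}).
\item Let $\beta$ be nondecreasing. Weak convergence holds for all data satisfying $(\mathcal H_0)$ and $(\mathcal H_1)$ if and only if
$$(\mathcal G)\qquad\limsup_{t\to+\infty}\frac{\beta(t)}{B(t)}<+\infty$$
(Corollary \ref{cor:iff}). Under $(\mathcal G)$, which is strictly weaker than the bound $\dot\beta\le k\beta$, all the conclusions of \cite[Theorem 3.1]{AC} hold, with rates (Theorem \ref{th:mono}).
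\item Let $\beta$ be nondecreasing. On every class of penalties of the form $\{\Psi\ge\theta(d_C)\}$, the corresponding form of $(\mathcal H_1)$ is necessary as well as sufficient (Corollary \ref{cor:class}).
\end{itemize}

\subsection{Notion of solution}
A \emph{trajectory} is a locally absolutely continuous map $x:\R_+\to\cH$ such that $-\dot x(t)\in\partial(\Phi+\beta(t)\Psi)(x(t))$ for almost every $t$. It is a \emph{strong solution}, as in \cite[Section 3]{AC}, if $\dot x+\xi+\beta\eta=0$ with locally integrable selections $\xi\in\partial\Phi(x)$ and $\eta\in\partial\Psi(x)$. Our convergence theorems apply to all trajectories, and our counterexamples are strong solutions. Set
$$D=\dom\Phi\cap\dom\Psi,\qquad E(t)=\Phi(x(t))+\beta(t)\Psi(x(t)).$$
For almost every $t$ we have $x(t)\in D$ and
\begin{equation}\label{evi}
\la\dot x(t),x(t)-y\ra+E(t)\le\Phi(y)+\beta(t)\Psi(y)\qquad\text{for all }y\in D .
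\end{equation}
By continuity, $x(t)\in\overline D$ for every $t$.

For the counterexamples we use the following existence result \cite[Theorems 3.4 and 3.6, Lemma 3.1]{Bre}. If $F\in\Gamma_0(\cH)$, $x_0\in\dom F$ and $f\in L^2(0,T;\cH)$, then
\begin{equation}\label{brezis}
\dot x+\partial F(x)\ni f,\qquad x(0)=x_0
\end{equation}
has a unique solution with $\dot x\in L^2(0,T;\cH)$. The solutions associated with $f_1$ and $f_2$ satisfy $\|x_1(t)-x_2(t)\|\le\int_0^t\|f_1-f_2\|$.

\subsection{Key assumptions}
Fix $z_0\in S$ and define, for $b>0$,
$$g(b)=\sup\{-\Phi(y)-b\Psi(y):\ \|y-z_0\|\le1\}.$$
The function $g$ is nonnegative and nonincreasing. It is bounded, because $\Phi$ is bounded below on bounded sets. Since $\Phi+b\Psi$ is convex and vanishes at $z_0$,
\begin{equation}\label{gap}
\Phi(y)+b\Psi(y)\ge-g(b)\max\{1,\|y-z_0\|\}\qquad\text{for all }y\in\cH .
\end{equation}
In place of $(\mathcal H_1)$ we use, for a given $\lambda\in(0,1]$,
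$$(\Sigma_\lambda)\qquad\int_0^{+\infty}g(\lambda\beta(t))\,dt<+\infty .$$
By \eqref{gap}, this does not depend on $z_0$. Clearly $(\Sigma_\lambda)$ implies $(\Sigma_1)$. Under $(\mathcal M)$,
$$-\Phi(y)-b\Psi(y)\le\la p,y-z_0\ra-b\Psi(y)\le b\,[\Psi^*(p/b)-\sigma_C(p/b)].$$
As $R(N_C)$ is a cone, it follows that
\begin{equation}\label{H1Sigma}
(\mathcal M)\text{ and }(\mathcal H_1)\ \Longrightarrow\ (\Sigma_\lambda)\text{ for every }\lambda .
\end{equation}
With the supremum in $g$ taken over the whole space, $(\Sigma_1)$ becomes the condition of Attouch, Cabot and Czarnecki \cite{ACC}, who also made the comparison with $(\mathcal H_1)$. The quantity itself goes back to Cabot \cite{Cab}.

Our second assumption involves only the domains:
$$(\mathcal D)\qquad C\cap\overline D\ \text{ is contained in the closed affine hull of }\ C\cap\dom\Phi .$$
It obviously holds if $\Phi$ is finite on $C$, or if $\dom\Phi$ is closed. It also follows from $(\mathcal{AB})$, see Lemma \ref{lem:AB}.

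\subsection{Earlier work and contents}
The multiscale system is treated in \cite{ACC} under inf-compactness. For its discretizations \cite{ACP,CNP}, weak convergence is obtained under inf-compactness or under discrete growth conditions; see in particular \cite[Theorem 3]{CNP}. Bo\c t, Chenchene, Csetnek and Hulett \cite{BCCH} prove weak convergence and rates for the rescaled system with $\varepsilon(t)=ct^{-\delta}$. The recent paper \cite{BCH} treats monotone constraints, again with power laws. To our knowledge, the question of \cite[Section 5]{AC} had remained open, and no necessity result was known for either assumption.

Section 2 proves convergence without a growth condition. Section 3 deals with nondecreasing $\beta$ and arbitrary domains. Section 4 contains the two counterexamples. Section 5 translates the results to a vanishing parameter $\varepsilon(t)$, and Section 6 applies them to coupled systems.

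\section{Weak convergence without any growth condition}

\begin{Theorem}\label{th:main}
Assume $(\Sigma_1)$ and let $x$ be a trajectory of $(MAG)$. There is $x_\infty\in S$ with the following properties.
\begin{itemize}
\item[(i)] $E\in L^1(0,+\infty)$, and $\lim_{t\to+\infty}\|x(t)-z\|$ exists for every $z\in S$.
\item[(ii)] There is a set $\cN\subset\R_+$ of finite measure such that, as $t\to+\infty$ outside $\cN$,
$$x(t)\wto x_\infty,\qquad\Phi(x(t))\to0,\qquad\beta(t)\Psi(x(t))\to0 .$$
\item[(iii)] $\lim_{t\to+\infty}\la x(t)-x_\infty,y-x_\infty\ra=0$ for every $y\in C\cap\dom\Phi$.
\item[(iv)] If $(\mathcal D)$ holds, then $x(t)\wto x_\infty$ as $t\to+\infty$.
\end{itemize}
\end{Theorem}

\begin{corollary}\label{cor:AB}
Under $(\mathcal{AB})$ and $(\mathcal H_1)$, every trajectory of $(MAG)$ converges weakly to a point of $S$.
\end{corollary}

Here $\beta$ may oscillate, jump, or grow arbitrarily fast. Two further criteria come out of the same proof.

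\begin{corollary}\label{cor:other}
Assume $(\Sigma_1)$.
\begin{itemize}
\item[(a)] If there is $M$ such that $\beta(t)\le M\beta(s)$ whenever $s\le t\le s+1$ and $s$ is large, then $x(t)\wto x_\infty$.
\item[(b)] If every bounded subset of a sublevel set of $\Phi+\Psi$ is relatively compact, then $x(t)\to x_\infty$ strongly.
\end{itemize}
\end{corollary}

\begin{remark}
By (a), the bound $\dot\beta\le k\beta$ gives weak convergence without the sign condition $\dot\beta\ge0$. Part (b) contains \cite[Theorem 5.1]{AC}. It requires neither the boundedness of $S$ nor the monotonicity of $\beta$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
The first two lemmas follow the scheme of \cite{AC}, which is based on Opial's argument \cite{Opi}. The new point is the treatment of the times in $\cN$, where the energy may be unbounded.

\begin{lemma}\label{lem:fejer}
The trajectory is bounded, and \emph{(i)} holds.
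\end{lemma}

\begin{proof}
Let $h_z=\frac12\|x-z\|^2$. For $z\in S$, \eqref{evi} gives $\dot h_z\le-E$. By \eqref{gap},
$$\dot h_{z_0}\le g(\beta)\max\{1,\sqrt{2h_{z_0}}\}\le g(\beta)(1+h_{z_0}).$$
Gronwall's lemma shows that $R=\max\{1,\sup_t\|x(t)-z_0\|\}$ is finite. Hence $E+Rg(\beta)\ge0$, and
$$\dot h_z+\big(E+Rg(\beta)\big)\le Rg(\beta)\in L^1(0,+\infty).$$
Therefore $h_z$ has a limit and $E+Rg(\beta)$ is integrable.
\end{proof}

We keep the constant $R$, and we fix $m\ge0$ such that $\Phi(x(t))\ge-m$ for all $t$. Set $\zeta(s)=\int_s^{+\infty}|E|$, which tends to $0$. Integrating \eqref{evi} gives, for $s\le t$ and $y\in D$,
\begin{equation}\label{ievi}
\tfrac12\|x(t)-y\|^2\le\tfrac12\|x(s)-y\|^2+(t-s)\Phi(y)+(B(t)-B(s))\Psi(y)+\zeta(s).
\end{equation}

\begin{lemma}\label{lem:good}
There is $x_\infty\in S$ such that, whenever $t_n\to+\infty$ and $E(t_n)\to0$,
$$x(t_n)\wto x_\infty,\qquad\Phi(x(t_n))\to0,\qquad\beta(t_n)\Psi(x(t_n))\to0 .$$
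Moreover, \emph{(ii)} holds.
\end{lemma}

\begin{proof}
Choose $T_j\uparrow+\infty$ with $\zeta(T_j)\le4^{-j}$, and let $\cN=\bigcup_{j\ge1}\{t\ge T_j:|E(t)|>2^{-j}\}$. This set has measure at most $1$, and $E(t)\to0$ outside it. So it suffices to prove the first assertion.

If $E(t_n)\to0$, then $\Psi(x(t_n))\le(E(t_n)+m)/\beta(t_n)\to0$ and $\limsup\Phi(x(t_n))\le0$. By weak lower semicontinuity, every weak cluster point of $(x(t_n))$ lies in $S$. Let $z_1,z_2$ be cluster points of two such sequences. By (i), $\la x(t),z_1-z_2\ra$ has a limit, which forces $z_1=z_2$. Call this point $x_\infty$. Then $\liminf\Phi(x(t_n))\ge\Phi(x_\infty)=0$, so both terms of $E(t_n)$ tend to $0$.
\end{proof}

Set $P_y(t)=\la x(t)-x_\infty,y-x_\infty\ra$. Expand the squares in \eqref{ievi} around $x_\infty$ and use the convergence of $\|x(t)-x_\infty\|$. We obtain, for $s\le t$ and $y\in D$,
\begin{equation}\label{P}
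P_y(s)\le P_y(t)+(t-s)\Phi(y)+(B(t)-B(s))\Psi(y)+o(1),
\end{equation}
where $o(1)\to0$ as $s\to+\infty$, uniformly in $t\ge s$.

\begin{lemma}
Assertion \emph{(iii)} holds.
\end{lemma}

\begin{proof}
Let $t_n\to+\infty$. Since $\cN$ has finite measure, there are, for large $n$, times $s_n\le t_n\le s_n'$ with $s_n,s_n'\notin\cN$ and $s_n'-s_n\to0$. If $y\in C\cap\dom\Phi$, then $\Psi(y)=0$, and \eqref{P} gives
$$P_y(s_n)-o(1)\le P_y(t_n)\le P_y(s_n')+o(1).$$
Both bounds tend to $0$ by (ii).
\end{proof}

\begin{lemma}
Assertion \emph{(iv)} holds.
\end{lemma}

\begin{proof}
Suppose that $t_n\to+\infty$ and $x(t_n)\wto a$. Then $a\in\overline D$, and we have to show that $a=x_\infty$.

We first move forward to a time at which $\Psi$ is small, by a step which is short for both clocks $t$ and $B(t)$. Put $\ell_n=\sqrt{\zeta(t_n)}+1/n$ and $\beta_n=\inf_{t\ge t_n}\beta(t)$, and define $t_n'$ by $B(t_n')-B(t_n)=\ell_n$. Then $t_n'-t_n\le\ell_n/\beta_n$. Since $\beta\Psi(x)\le|E|+m$,
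$$\frac1{\ell_n}\int_{t_n}^{t_n'}\beta(t)\Psi(x(t))\,dt\le\frac{\zeta(t_n)}{\ell_n}+\frac m{\beta_n}\longrightarrow0 .$$
The left side is an average of $\Psi(x(t))$. Hence there are $r_n\in[t_n,t_n']$ such that
$$\Psi(x(r_n))\to0,\qquad r_n-t_n\to0,\qquad B(r_n)-B(t_n)\to0 .$$
Along a subsequence, $x(r_n)\wto c$ with $c\in C\cap\overline D$. By $(\mathcal D)$, the vector $c-x_\infty$ lies in the closed linear span of $(C\cap\dom\Phi)-x_\infty$. By (iii), it is orthogonal to that span. Thus $c=x_\infty$.

Now apply \eqref{P} with $s=t_n$, $t=r_n$ and an arbitrary $y\in D$. In the limit,
$$\la a-x_\infty,y-x_\infty\ra\le\la c-x_\infty,y-x_\infty\ra=0 .$$
This inequality extends to $y\in\overline D$. Taking $y=a$ gives $a=x_\infty$.
\end{proof}

\subsection{Proof of the corollaries}
Corollary \ref{cor:AB} follows from Theorem \ref{th:main}, \eqref{H1Sigma} and the next lemma. Its proof is the usual Baire argument, as in \cite{AB}.

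\begin{lemma}\label{lem:AB}
Under $(\mathcal{AB})$, the set $C\cap\dom\Phi$ is dense in $C\cap\overline{\dom\Phi}$. In particular $(\mathcal D)$ holds.
\end{lemma}

\begin{proof}
We may assume that $z_0=0$. Let $Y$ be the subspace in $(\mathcal{AB})$. The sets
$$W_j=\{y:\|y\|\le j,\ \Phi(y)\le j\}-\{c\in C:\|c\|\le j\}$$
are convex, weakly compact and increasing. They contain $0$, and $Y=\bigcup_jjW_j$. By Baire's theorem some $W_j$ has an interior point $y_0$ relative to $Y$. After increasing $j$ we also have $-y_0/j\in W_j$. By convexity, $W_j$ then contains a closed ball of $Y$ with center $0$ and some radius $r>0$.

Let $c\in C$ be the limit of points $y_n\in\dom\Phi$, and put $\lambda_n=\|c-y_n\|/r$. Then $c-y_n=\lambda_n(y_n'-c_n')$ with $y_n'\in\dom\Phi$, $c_n'\in C$ and $\|c_n'\|\le j$. The points
$$\frac{c+\lambda_nc_n'}{1+\lambda_n}=\frac{y_n+\lambda_ny_n'}{1+\lambda_n}$$
belong to $C\cap\dom\Phi$ and converge to $c$.
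\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
(a) Given $t_n\to+\infty$, take $s_n\le t_n$ outside $\cN$ with $t_n-s_n\to0$. By \eqref{ievi} with $y=x(s_n)$,
$$\tfrac12\|x(t_n)-x(s_n)\|^2\le(t_n-s_n)\big[\Phi(x(s_n))+M\beta(s_n)\Psi(x(s_n))\big]+\zeta(s_n)\to0 .$$
Hence $x(t_n)\wto x_\infty$.

(b) Along a sequence $s_n\to+\infty$ outside $\cN$, $(\Phi+\Psi)(x(s_n))\to0$. So $x(s_n)\to x_\infty$ strongly, and the limit of $\|x(t)-x_\infty\|$ is $0$.
\end{proof}

\section{Nondecreasing penalization: rates and the growth condition $(\mathcal G)$}

No assumption on the domains is made in this section.

\begin{Theorem}\label{th:mono}
Assume that
\begin{itemize}
\item $\beta$ is nondecreasing;
\item $(\Sigma_\lambda)$ holds for some $\lambda\in(0,1)$, as is the case under $(\mathcal M)$ and $(\mathcal H_1)$.
\end{itemize}
Then every trajectory of $(MAG)$ has the following properties.
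\begin{itemize}
\item[(i)] $\displaystyle\int_0^{+\infty}\big(|\Phi(x(t))|+\beta(t)\Psi(x(t))\big)\,dt<+\infty$.
\item[(ii)] $\Psi(x(t))=o\big(1/B(t)\big)$ and $\Phi(x(t))=o\big(\beta(t)/B(t)\big)$ as $t\to+\infty$.
\item[(iii)] If $(\mathcal G)$ holds, then $x(t)\wto x_\infty\in S$, $\Phi(x(t))\to0$ and $\beta(t)\Psi(x(t))\to0$.
\end{itemize}
\end{Theorem}

\begin{remark}
Integrating $\dot\beta\le k\beta$ gives $(\mathcal G)$. After a shift of the time origin, Theorems \ref{th:main} and \ref{th:mono} therefore contain \cite[Theorem 3.1]{AC}. Condition $(\mathcal G)$ allows much more. The function equal to $(n+1)!$ on $[n^2,(n+1)^2)$ satisfies $(\mathcal G)$ and $\int1/\beta<+\infty$, although it jumps by unbounded factors. For power laws, the rates in (ii) are those of \cite{BCCH}.
\end{remark}

\subsection{Proof of Theorem \ref{th:mono}}
We use a shifted version of the energy $\Psi+\Phi/\beta$ of \cite[Section 3]{AC}. The shift makes the family of potentials nonincreasing in time, a situation studied in \cite{ACC}. Since $\beta$ may be discontinuous, we derive the decay of the energy from \eqref{evi} alone.

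\begin{lemma}\label{lem:energy}
Let $s<T$ and $x(s)\in D$. Then
\begin{equation}\label{energy}
(1-\lambda)\,\beta(s)\,E(T)\le\beta(T)\big[E(s)+Rg(\lambda\beta(s))\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $b=\lambda\beta(s)$. For $r\in[s,T]$, put $\tilde\beta(r)=\beta(r)-b>0$ and
$$\psi_r=\Psi+\frac{\Phi+b\Psi+Rg(b)}{\tilde\beta(r)},\qquad e(r)=\psi_r(x(r))=\frac{E(r)+Rg(b)}{\tilde\beta(r)} .$$
By \eqref{gap}, the numerator in $\psi_r$ is nonnegative at every point $y$ of the trajectory. For such $y$, the map $r\mapsto\psi_r(y)$ is therefore nonnegative and nonincreasing.

Let $r\in[s,T)$ with $x(r)\in D$. Integrate \eqref{evi} over $[r,T]$ with $y=x(r)$, and add $(T-r)Rg(b)$ to both sides. This gives
$$\int_r^T\tilde\beta(t)e(t)\,dt\le\int_r^T\tilde\beta(t)\psi_t(x(r))\,dt\le e(r)\int_r^T\tilde\beta(t)\,dt .$$
Thus the average $Q(r)=\int_r^T\tilde\beta e\big/\int_r^T\tilde\beta$ satisfies $Q(r)\le e(r)$, for $r=s$ and for almost every $r$. The function $Q$ is locally absolutely continuous on $[s,T)$, and
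$$\dot Q(r)=\tilde\beta(r)\,\big(Q(r)-e(r)\big)\Big/\int_r^T\tilde\beta\ \le0\qquad\text{a.e.}$$
Since $e(r)\ge\psi_T(x(r))$ and $\psi_T$ is lower semicontinuous,
$$e(T)\le\liminf_{r\uparrow T}e(r)\le\lim_{r\uparrow T}Q(r)\le Q(s)\le e(s).$$
Hence $E(T)\le\tilde\beta(T)e(T)\le\beta(T)e(s)$, which is \eqref{energy}.
\end{proof}

By \eqref{gap},
\begin{equation}\label{lower}
0\le(1-\lambda)\beta(t)\Psi(x(t))\le E(t)+Rg(\lambda\beta(t)).
\end{equation}
Together with $E\in L^1$, this proves (i). Next, fix $r$ and integrate \eqref{energy} over $s\in[r,T]$:
$$(1-\lambda)\big(B(T)-B(r)\big)E(T)\le\beta(T)\int_r^{+\infty}\big[E(s)+Rg(\lambda\beta(s))\big]ds .$$
Letting $T\to+\infty$ and then $r\to+\infty$, we get $\limsup E(T)B(T)/\beta(T)\le0$.

The function $g(\lambda\beta(t))$ is nonincreasing and integrable, so it is $o(1/t)$. Since $B(t)\le t\beta(t)$, it is also $o(\beta/B)$. Now \eqref{lower} shows that $E$ and $\beta\Psi(x)$ are both $o(\beta/B)$, which proves (ii). Under $(\mathcal G)$ we obtain $E(t)\to0$, and (iii) follows from Lemma \ref{lem:good}. $\Box$

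\section{Optimality of the assumptions}

\subsection{The growth condition}

\begin{Theorem}\label{th:cex}
Let $\beta$ be a nondecreasing function for which $(\mathcal G)$ fails. Let $\gamma>0$, let $\cH=\ell^2\times\R$, and let $\Psi$ be either of the functions
$$\Psi(u,w)=\gamma w^2,\qquad\qquad\Psi(u,w)=\gamma|w|+\delta_{[-1,1]}(w),$$
so that $C$ is the hyperplane $\ell^2\times\{0\}$. There is $\Phi\in\Gamma_0(\cH)$ such that
\begin{itemize}
\item[(i)] $\Phi\ge0$, $\min_C\Phi=0$, the set $S$ is compact, and $(\mathcal H_0)$ holds;
\item[(ii)] $(MAG)$ has a bounded strong solution which does not converge weakly, and which has a weak cluster point outside $S$.
\end{itemize}
\end{Theorem}

For the first penalty, $(\mathcal H_1)$ means $\int_0^{+\infty}dt/\beta(t)<+\infty$. Thus $\Psi=\frac12d_C^2$ and $\beta(t)=e^{t^2}$ show that the bound $\dot\beta\le k\beta$ cannot simply be deleted from \cite[Theorem 3.1]{AC}. For the second penalty, the integrand in $(\mathcal H_1)$ is $(\|p\|-\gamma\beta(t))^+$, so $(\mathcal H_1)$ always holds. With Theorem \ref{th:mono}, this gives the following.

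\begin{corollary}\label{cor:iff}
Let $\beta$ be nondecreasing. Every trajectory converges weakly, for all $(\cH,\Phi,\Psi)$ satisfying $(\mathcal H_0)$ and $(\mathcal H_1)$, if and only if $(\mathcal G)$ holds.
\end{corollary}

\subsection{Proof of Theorem \ref{th:cex}}
Let $(e_n)_{n\ge0}$ be the canonical basis of $\ell^2$. Baillon \cite{Bai} and Hundal \cite{Hun} showed that a convex flow, or a sequence of projections, can follow a path $e_1\to e_2\to\cdots$ on the unit sphere with a small total loss of norm. We borrow this idea, but our path is
$$e_1\to e_0\to e_2\to e_0\to e_3\to\cdots .$$
Each excursion through $e_0$ takes place in a very short time window during which $B$ is multiplied by a very large factor. The failure of $(\mathcal G)$ provides such windows.

For $0\le w\le1$ we have $\Psi(u,w)=\gamma w^\rho$, with $\rho=2$ or $\rho=1$.

\medskip\noindent\textit{The path.}
For $n\ge1$ let $m_n=2^{n+8}$ and $\alpha_n=\pi/(2m_n)$. Cut the positive integers into consecutive blocks $J_1,J_2,\dots$, where $J_n$ has $2m_n$ elements. For $0\le i<m_n$, define unit vectors as follows. If $k=\min J_n+i$, then
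$$q_k=\cos(i\alpha_n)e_n+\sin(i\alpha_n)e_0,\qquad a_k=-\sin(i\alpha_n)e_n+\cos(i\alpha_n)e_0 .$$
If $k=\min J_n+m_n+i$, then
$$q_k=\cos(i\alpha_n)e_0+\sin(i\alpha_n)e_{n+1},\qquad a_k=-\sin(i\alpha_n)e_0+\cos(i\alpha_n)e_{n+1}.$$
For every $k\in J_n$, these formulas give
\begin{gather}
q_{k+1}=\cos(\alpha_n)\,q_k+\sin(\alpha_n)\,a_k,\label{g1}\\
\la a_k,q_j\ra\ge0\ \ (j\in J_n,\ j\ge k),\qquad\la a_k,e_l\ra\ge0\ \ (l\ge1,\ l\ne n).\label{g2}
\end{gather}

\noindent\textit{The time windows.}
Let $\eta_k=2^{-k-10}$ for $k\ge0$. Put $c_n=\min_{k\in J_n}\eta_k$ and $M_n=\prod_{k\in J_n}(1+\eta_k^{-4})$. Starting from $T_0'=0$ and $L_0=0$, we choose $T_n<T_n'$ and $L_n$ inductively so that
\begin{equation}\label{windows}
T_n\ge T_{n-1}'+1,\quad B(T_n')=M_nB(T_n),\quad(T_n'-T_n)L_{n-1}\le c_n,\quad L_n=\beta(T_n').
\end{equation}
To do so, take $h>0$ with $hL_{n-1}\le c_n$. As $(\mathcal G)$ fails, there are arbitrarily large $T_n$ with $h\beta(T_n)\ge M_nB(T_n)$. Then $B(T_n+h)\ge M_nB(T_n)$, so that $T_n'\le T_n+h$.

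Divide $[T_n,T_n']$ into consecutive intervals $[\tau_k,\tau_k']$, $k\in J_n$, with
$$B(\tau_k')=(1+\eta_k^{-4})B(\tau_k).$$
Put $\tau_0'=T_1$, and define $\kappa_k>0$ by
\begin{equation}\label{kappa}
\gamma\,\kappa_k^\rho\,B(\tau_k')=\eta_k\qquad(k\ge0).
\end{equation}
The sequence $(\kappa_k)$ is decreasing. We take $T_1$ so large that $B(T_1)\ge1$ and $\kappa_0\le2^{-10}$.

\medskip\noindent\textit{The function $\Phi$.}
Let $K$ be the closed convex hull of $0$ and of the points $c_ne_n$, $n\ge1$. It is compact. For $k\in J_n$, set
$$y_k=(q_k,\kappa_k),\qquad\phi_k=\begin{cases}0&\text{if }k=\min J_n,\\ L_{n-1}&\text{otherwise.}\end{cases}$$
Call a continuous affine function $f$ on $\cH$ \emph{admissible} if $f\le0$ on $K\times\{0\}$ and $f(y_k)\le\phi_k$ for all $k\ge1$. Let $\Phi$ be the supremum of all admissible functions. Then $\Phi\in\Gamma_0(\cH)$ and
$$\Phi\ge0,\qquad\Phi=0\ \text{ on }K\times\{0\},\qquad\Phi(y_k)\le\phi_k .$$
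All positive multiples of $-w$, of $w-1$, and of $\la e,u\ra-1$ with $\|e\|=1$, are admissible. Hence
\begin{equation}\label{domain}
\dom\Phi\subset\{(u,w):\ \|u\|\le1,\ 0\le w\le1\}.
\end{equation}

\begin{lemma}
We have $S=C\cap\dom\Phi=K\times\{0\}$, and $(\mathcal H_0)$ holds.
\end{lemma}

\begin{proof}
Fix $a\in\ell^2$. We claim that $\la a,q_k\ra\le\sigma_K(a)+\phi_k$ for all but finitely many $k$. For the indices which are not first in their block, this holds because $L_n\to+\infty$. For the others, it says that $\la a,e_n\ra\le\sigma_K(a)$ for large $n$. If $\sigma_K(a)>0$, this follows from $\la a,e_n\ra\to0$. If $\sigma_K(a)=0$, it follows from $c_ne_n\in K$.

Since every $\kappa_k$ is positive, there is therefore $M_a\ge0$ such that
$$f_a(u,w)=\la a,u\ra-\sigma_K(a)-M_aw$$
is admissible. Taking the supremum over $a$ shows that $\Phi(\cdot,0)=\delta_K$. If $a\in N_K(u)$, then $f_a(u,0)=0=\Phi(u,0)$, so $(a,-M_a)\in\partial\Phi(u,0)$. As $N_C(u,0)=\{0\}\times\R$, we get
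$$\partial\Phi(u,0)+N_C(u,0)\supset N_K(u)\times\R=\partial(\Phi+\delta_C)(u,0).$$
The reverse inclusion always holds.
\end{proof}

\begin{lemma}\label{lem:minorant}
For $k\in J_n$, let $f_k(u,w)=-\la a_k,u\ra-\eta_k-w/\kappa_{k-1}$. Then $\Phi\ge L_nf_k$.
\end{lemma}

\begin{proof}
We check that $L_nf_k$ is admissible. By \eqref{g2} and $c_n\le\eta_k$, we have $f_k\le0$ on $K\times\{0\}$. If $j<k$, then $\kappa_j\ge\kappa_{k-1}$, so $f_k(y_j)\le0$. If $j\ge k$ lies in $J_n$, or if $j=\min J_l$ with $l>n$, then $f_k(y_j)\le0$ by \eqref{g2}. Any other index $j$ lies in some $J_l$ with $l>n$ and is not its first element. Then $L_nf_k(y_j)\le L_n\le L_{l-1}=\phi_j$.
\end{proof}

\noindent\textit{The trajectory.}
There is a strong solution $x=(u,w)$ of $(MAG)$ with $x(0)=y_1$. If $\rho=2$, it is obtained by Picard iteration from \eqref{brezis}, with $F=\Phi$ and $f=-2\gamma\beta(t)(0,w(t))$. If $\rho=1$, take $f=-\beta(t)(0,\gamma)$, and note that $(0,\gamma)\in\partial\Psi(x(t))$ by \eqref{domain}. In both cases $\|u(t)\|\le1$ and $0\le w(t)\le1$.

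\begin{lemma}\label{lem:tk}
For every $k\ge1$ there is $t_k\in[\tau_k,\tau_k']$ such that $\la a_k,u(t_k)\ra\ge-3\eta_k$.
\end{lemma}

\begin{proof}
Let $k\in J_n$. By \eqref{evi} with $y=0$, we have $\int_0^{+\infty}E\le\frac12\|y_1\|^2\le1$. Since $\int_{\tau_k}^{\tau_k'}\beta=\eta_k^{-4}B(\tau_k)$, there is $t_k\in[\tau_k,\tau_k']$ with
$$\frac{\Phi(x(t_k))}{\beta(t_k)}+\gamma\,w(t_k)^\rho\le\frac{\eta_k^4}{B(\tau_k)} .$$
As $\beta(t_k)\le L_n$ and $B(\tau_k)\ge1$, this gives $\Phi(x(t_k))\le L_n\eta_k$. As $B(\tau_k)\ge B(\tau_{k-1}')$, it also gives, with \eqref{kappa},
$$w(t_k)^\rho\le\kappa_{k-1}^\rho\,\eta_k^4/\eta_{k-1}\le(\eta_k\kappa_{k-1})^\rho .$$
By Lemma \ref{lem:minorant},
$$-\la a_k,u(t_k)\ra\le\frac{\Phi(x(t_k))}{L_n}+\eta_k+\frac{w(t_k)}{\kappa_{k-1}}\le3\eta_k .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:track}
For every $k\ge1$, $\|x(t_k)-y_k\|\le1/5$.
\end{lemma}

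\begin{proof}
Put $t_0=0$ and let $k\in J_n$. Either $\phi_k=0$, or $t_{k-1}$ and $t_k$ both lie in $[T_n,T_n']$. In both cases $(t_k-t_{k-1})\phi_k\le\eta_k$, by \eqref{windows}. Also $B(t_k)\Psi(y_k)\le\eta_k$, by \eqref{kappa}. Integrating \eqref{evi} with $y=y_k$ and using $E\ge0$, we get
$$\|x(t_k)-y_k\|^2\le\|x(t_{k-1})-y_k\|^2+4\eta_k .$$
Next, by \eqref{g1} and Lemma \ref{lem:tk},
\begin{align*}
\|x(t_k)-y_{k+1}\|^2-\|x(t_k)-y_k\|^2
&=2(1-\cos\alpha_n)\la q_k,u(t_k)\ra-2\sin\alpha_n\,\la a_k,u(t_k)\ra\\
&\qquad+2w(t_k)(\kappa_k-\kappa_{k+1})+\kappa_{k+1}^2-\kappa_k^2\\
&\le\alpha_n^2+6\eta_k+2(\kappa_k-\kappa_{k+1}).
\end{align*}
Since $x(t_0)=y_1$, adding these inequalities yields
$$\|x(t_k)-y_k\|^2\le\sum_{n\ge1}2m_n\alpha_n^2+10\sum_{j\ge1}\eta_j+2\kappa_0\le\frac{\pi^2}{512}+\frac{12}{1024}<\frac1{25}.\qedhere$$
\end{proof}

Each block contains an index with $q_k=e_0$ and an index with $q_k=e_n$. By Lemma \ref{lem:track}, $\la u(t_k),e_0\ra\ge4/5$ for the first and $\la u(t_k),e_0\ra\le1/5$ for the second. Since $t_k\to+\infty$, the trajectory does not converge weakly. Since $K\perp e_0$, it has a weak cluster point outside $S$. $\Box$

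\begin{remark}
In this example the closed affine hull of $C\cap\dom\Phi$ is a hyperplane of $C$, namely $e_0^\perp\times\{0\}$. So $(\mathcal D)$ fails by a single dimension. By Theorem \ref{th:main}(iii), $\la u(t),e_0\ra$ is the only coordinate of $u$ that does not converge.
\end{remark}

\subsection{The integrability condition}
A \emph{modulus} is a convex function $\theta:\R_+\to\R_+$ which vanishes exactly at $0$. For $v\ge0$ put $\theta^*(v)=\sup_{s\ge0}(vs-\theta(s))$. Consider the condition
$$(\mathcal H_\theta)\qquad\text{for every }r>0,\quad t\mapsto\beta(t)\,\theta^*\big(r/\beta(t)\big)\ \text{ is integrable near }+\infty .$$
If $\Psi=\theta(d_C)$, then $\Psi^*=\sigma_C+\theta^*(\|\cdot\|)$, so $(\mathcal H_\theta)$ is the form taken by $(\mathcal H_1)$ near $+\infty$. For $\theta(s)=s^2/2$ it reads $\int^{+\infty}dt/\beta(t)<+\infty$.

\begin{Theorem}\label{th:plane}
Let $\theta$ be a modulus, and let $\beta$ be a nondecreasing function for which $(\mathcal H_\theta)$ fails. There are a linear function $\Phi$ on $\R^2$ and $\Psi\in\Gamma_0(\R^2)$ such that
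\begin{itemize}
\item[(i)] $S=C=[0,1]\times\{0\}$ and $\Psi\ge\theta(d_C)$;
\item[(ii)] $(MAG)$ has a strong solution from every point of $C$;
\item[(iii)] every trajectory $x=(y,s)$ is bounded and satisfies $\liminf y(t)=0$ and $\limsup y(t)=1$.
\end{itemize}
\end{Theorem}

Oscillating planar counterexamples for other convex dynamics can be found in \cite{BP}. Here the oscillation comes from splitting the second derivative of $\theta^*$ into two parts.

\begin{proof}
Replacing $\theta(s)$ by $\theta(s)+((s-1)^+)^2$ increases $\theta$ and does not change $\theta^*$ on $[0,\theta(1)]$. We may thus assume that $\theta$ is superlinear, so that $\theta^*$ is finite. Since $\theta$ vanishes only at $0$, we have $\theta^*(v)=o(v)$ as $v\downarrow0$. Hence
$$\theta^*(v)=\int_{(0,+\infty)}(v-\nu)^+\,d\mu(\nu)$$
for a positive measure $\mu$ which is finite on bounded sets. By assumption there is $r>0$ such that the bounded function
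$$c(t)=\beta(t)\,\theta^*\big(r/\beta(t)\big)=\int(r-\nu\beta(t))^+\,d\mu(\nu)$$
has infinite integral.

\medskip\noindent\textit{Splitting of $\mu$.}
Let $\nu_1=1$. Given $\nu_n$, choose successively $a_n\ge n$, $b_n>a_n$ and $\nu_{n+1}\in(0,\nu_n/2)$ such that
$$\nu_n\beta(a_n)\ge r,\qquad\int_{a_n}^{b_n}c(t)\,dt=n+1,\qquad r(b_n-a_n)\,\mu((0,\nu_{n+1}])\le1 .$$
Let $\mu_1$ be the restriction of $\mu$ to the union of the intervals $(\nu_{n+1},\nu_n]$ with $n$ odd, and let $\mu_0=\mu-\mu_1$. For $i\in\{0,1\}$ put
$$A_i(v)=\int(v-\nu)^+\,d\mu_i(\nu),\qquad c_i(t)=\beta(t)A_i\big(r/\beta(t)\big).$$
For $t\in[a_n,b_n]$, the values $\nu>\nu_n$ do not contribute to $c(t)$. Therefore
\begin{equation}\label{split}
\int_{a_n}^{b_n}c_{1-i}\le1\quad\text{and}\quad\int_{a_n}^{b_n}c_i\ge n\qquad\text{if }n\equiv i\pmod 2 .
\end{equation}

\noindent\textit{The data.}
Let $\Phi(y,s)=-rs$. For $0\le y\le1$ and $s\ge0$, let
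$$\Psi(y,s)=\sup_{v\ge0}\big\{vs-yA_1(v)-(1-y)A_0(v)\big\},$$
and let $\Psi=+\infty$ elsewhere. Then $\Psi\in\Gamma_0(\R^2)$ and $\Psi(y,0)=0$ for $0\le y\le1$. Since $A_0+A_1=\theta^*$ and $A_i\ge0$, we have $\Psi(y,s)\ge\theta(s)$ for $s\ge0$. This proves (i). In the time variable $\tau=B(t)$, the system takes the form \eqref{brezis} with $F=\Psi$ and the bounded forcing term $(0,r/\beta)$. This proves (ii).

\medskip\noindent\textit{Oscillation.}
Let $x=(y,s)$ be a trajectory. Testing \eqref{evi} with the point $(y(t),0)$ gives $s\dot s\le rs-\beta(0)\theta(s)$. The right side is negative for large $s$, so $x$ is bounded.

Choosing $v=r/\beta(t)$ in the definition of $\Psi$ gives
$$E(t)\ge-y(t)c_1(t)-(1-y(t))c_0(t).$$
Let $s_i(t)=\mu_i((0,r/\beta(t)])$ and $z_i(t)=(i,s_i(t))$. The function $s_i$ is nonincreasing, and $s_i(t)$ is the right derivative of $A_i$ at $r/\beta(t)$. So the supremum defining $\Psi(z_i(t))$ is attained at $v=r/\beta(t)$, and $(\Phi+\beta(t)\Psi)(z_i(t))=-c_i(t)$. Testing \eqref{evi} with $z_i(t)$, we find
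$$|y-i|\,(c_i-c_{1-i})\le-\la\dot x,x-z_i\ra=-\frac d{dt}\Big(\tfrac12\|x\|^2-iy\Big)+s_i\dot s\qquad\text{a.e.}$$
By the second mean value theorem, $|\int_a^bs_i\dot s|\le s_i(0)\sup s$. Hence the integral of the right side over an arbitrary interval $[a,b]$ is bounded by a constant $M$. If $n\equiv i\pmod2$, then \eqref{split} gives
$$n\min_{[a_n,b_n]}|y-i|\le\int_{a_n}^{b_n}|y-i|\,c_i\le M+1 .$$
As $a_n\to+\infty$, this proves (iii).
\end{proof}

\begin{corollary}\label{cor:class}
Let $\theta$ be a modulus and let $\beta$ be nondecreasing. Consider all the data $(\cH,\Phi,\Psi)$ with $\Psi\ge\theta(d_C)$.
\begin{itemize}
\item[(a)] Every trajectory converges weakly, for all such data satisfying $(\mathcal{AB})$, if and only if $(\mathcal H_\theta)$ holds.
\item[(b)] Every trajectory converges weakly, for all such data satisfying $(\mathcal H_0)$, if and only if $(\mathcal H_\theta)$ and $(\mathcal G)$ hold.
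\end{itemize}
The sufficiency in \emph{(a)} does not require $\beta$ to be monotone.
\end{corollary}

\begin{proof}
Under $(\mathcal M)$ we have $\Phi\ge-\|p\|\,d_C$, so that $g(b)\le b\,\theta^*(\|p\|/b)$. Since $g$ is bounded, $(\mathcal H_\theta)$ implies $(\Sigma_\lambda)$ for every $\lambda$. Sufficiency follows from Theorem \ref{th:main} with Lemma \ref{lem:AB}, and from Theorem \ref{th:mono}. The necessity of $(\mathcal H_\theta)$ is Theorem \ref{th:plane}, in which $(\mathcal{AB})$ holds. The necessity of $(\mathcal G)$ is Theorem \ref{th:cex} with the second penalty and $\gamma=\theta(1)$, since $\theta(s)\le\theta(1)s$ on $[0,1]$.
\end{proof}

\begin{remark}
The necessity statements concern classes of data. We do not claim that $(\mathcal H_1)$ is necessary for each individual $\Psi$. Also, when $(\mathcal D)$ fails and $\beta$ is not monotone, we only have the sufficient conditions of Corollary \ref{cor:other}.
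\end{remark}

\section{Multiscale aspects}

Let $\varepsilon:\R_+\to(0,+\infty)$ be locally integrable, with $\varepsilon(\tau)\to0$ and $\int_0^{+\infty}\varepsilon=+\infty$. Consider
$$(MAG)_\varepsilon\qquad\dot X(\tau)+\varepsilon(\tau)\partial\Phi(X(\tau))+\partial\Psi(X(\tau))\ni0 .$$
Following \cite[Lemma 4.1]{AC}, set $t=\int_0^\tau\varepsilon$, $\beta(t)=1/\varepsilon(\tau)$ and $x(t)=X(\tau)$. The map $\tau\mapsto t$ is locally absolutely continuous with an almost everywhere positive derivative, so its inverse is locally absolutely continuous too. It therefore exchanges the trajectories of $(MAG)_\varepsilon$ and those of $(MAG)$. Moreover,
$$B(t)=\tau,\qquad\frac{\beta(t)}{B(t)}=\frac1{\tau\varepsilon(\tau)},\qquad\beta(t)\,\theta^*\big(r/\beta(t)\big)\,dt=\theta^*(r\varepsilon(\tau))\,d\tau .$$
All our results can thus be restated for $(MAG)_\varepsilon$. For penalties with H\"olderian growth, Corollary \ref{cor:class} and Theorem \ref{th:mono} read as follows.

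\begin{Theorem}
Let $\rho>1$, $\rho^*=\rho/(\rho-1)$ and $\gamma>0$, and let $\varepsilon$ be nonincreasing. Consider all the data with $\Psi\ge\gamma\,d_C^\rho$.
\begin{itemize}
\item[(a)] Every trajectory of $(MAG)_\varepsilon$ converges weakly, for all such data satisfying $(\mathcal{AB})$, if and only if $\varepsilon\in L^{\rho^*}(0,+\infty)$.
\item[(b)] The same holds for all such data satisfying $(\mathcal H_0)$ if and only if
$$\varepsilon\in L^{\rho^*}(0,+\infty)\qquad\text{and}\qquad\liminf_{\tau\to+\infty}\tau\varepsilon(\tau)>0 .$$
\item[(c)] If $(\mathcal M)$ holds and $\varepsilon\in L^{\rho^*}(0,+\infty)$, then
$$\Psi(X(\tau))=o(1/\tau),\qquad\Phi(X(\tau))=o\big(1/(\tau\varepsilon(\tau))\big).$$
\end{itemize}
\end{Theorem}

For $\varepsilon(\tau)=(1+\tau)^{-\delta}$ with $0<\delta\le1$, convergence holds on the whole class exactly when $\delta>1/\rho^*$. So the range of exponents found in \cite{BCCH} cannot be enlarged for the nonsmooth continuous dynamics. At the other end, $\varepsilon(\tau)=1/((2+\tau)\ln(2+\tau))$ always gives weak convergence under $(\mathcal{AB})$, but not under $(\mathcal H_0)$.

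\section{Application to coupled gradient dynamics}

We return to the setting of \cite[Section 6]{AC}. Let $\cH=\mathcal X_1\times\mathcal X_2$ and
$$\Phi(x)=f_1(x_1)+f_2(x_2)+\phi(x_1,x_2),\qquad\Psi(x)=\tfrac12\|Lx\|^2,\qquad Lx=L_1x_1-L_2x_2 .$$
Here $f_i\in\Gamma_0(\mathcal X_i)$, $\phi$ is convex and smooth, and $L_1,L_2$ are bounded linear operators into a Hilbert space $\mathcal Z$. Assume that there is a Lagrange multiplier, that is, $-L^*\mu\in\partial\Phi(z_0)$ for some $z_0\in S$ and $\mu\in\mathcal Z$. This is automatic if $(\mathcal{AB})$ holds and $L$ has closed range. Then
$$-\Phi(y)-b\Psi(y)\le\la\mu,Ly\ra-\tfrac b2\|Ly\|^2\le\frac{\|\mu\|^2}{2b}.$$
Hence $\int_0^{+\infty}dt/\beta(t)<+\infty$ implies $(\Sigma_\lambda)$ for every $\lambda$.

Suppose that $\dom f_1$ and $\dom f_2$ are closed, as is the case for continuous costs restricted to closed strategy sets, or that $(\mathcal{AB})$ holds. By Theorem \ref{th:main}, the condition $\int_0^{+\infty}dt/\beta(t)<+\infty$ is then enough for $(x_1(t),x_2(t))$ to converge weakly to a solution of
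$$\min\{f_1(x_1)+f_2(x_2)+\phi(x_1,x_2):\ L_1x_1=L_2x_2\}.$$
For arbitrary $f_1$ and $f_2$, the conclusion remains true if in addition $\beta$ is nondecreasing and satisfies $(\mathcal G)$.

\begin{thebibliography}{99}

\bibitem{AB} H. Attouch and H. Brezis, \emph{Duality for the sum of convex functions in general Banach spaces}, in: Aspects of Mathematics and its Applications, North-Holland, 1986, 125--133.

\bibitem{ACC} H. Attouch, A. Cabot and M.-O. Czarnecki, \emph{Asymptotic behavior of nonautonomous monotone and subgradient evolution equations}, Trans. Amer. Math. Soc. 370 (2018), 755--790.

\bibitem{AC} H. Attouch and M.-O. Czarnecki, \emph{Asymptotic behavior of coupled dynamical systems with multiscale aspects}, J. Differential Equations 248 (2010), 1315--1344. Numbering refers to arXiv:0904.0397.

\bibitem{ACP} H. Attouch, M.-O. Czarnecki and J. Peypouquet, \emph{Prox-penalization and splitting methods for constrained variational problems}, SIAM J. Optim. 21 (2011), 149--173.

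\bibitem{Bai} J.-B. Baillon, \emph{Un exemple concernant le comportement asymptotique de la solution du probl\`eme $du/dt+\partial\varphi(u)\ni0$}, J. Funct. Anal. 28 (1978), 369--376.

\bibitem{BP} J. Bolte and E. Pauwels, \emph{Curiosities and counterexamples in smooth convex optimization}, Math. Program. 195 (2022), 553--603.

\bibitem{BCCH} R. I. Bo\c t, E. Chenchene, E. R. Csetnek and D. A. Hulett, \emph{Accelerating diagonal methods for bilevel optimization: unified convergence via continuous-time dynamics}, arXiv:2505.14389.

\bibitem{BCH} R. I. Bo\c t, E. Chenchene and D. A. Hulett, \emph{Regularized extragradient method for structured bilevel optimization in continuous and discrete time}, arXiv:2608.29181.

\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Bruck} R. E. Bruck, \emph{Asymptotic convergence of nonlinear contraction semigroups in Hilbert space}, J. Funct. Anal. 18 (1975), 15--26.

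\bibitem{Cab} A. Cabot, \emph{Proximal point algorithm controlled by a slowly vanishing term: applications to hierarchical minimization}, SIAM J. Optim. 15 (2005), 555--572.

\bibitem{CNP} M.-O. Czarnecki, N. Noun and J. Peypouquet, \emph{Splitting forward-backward penalty scheme for constrained variational problems}, arXiv:1408.0974.

\bibitem{Hun} H. S. Hundal, \emph{An alternating projection that does not converge in norm}, Nonlinear Anal. 57 (2004), 35--61.

\bibitem{Opi} Z. Opial, \emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. 73 (1967), 591--597.

\end{thebibliography}

\end{document}
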